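\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\L{\mathbb{L}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Qbar{\overline{\mathbb{Q}}}
\def\Fbar{\overline{\mathbb{F}}_p}
\def\cY{\mathcal{Y}}
\def\cV{\mathcal{V}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\pH{{}^{\mathrm{p}}\!H}
\def\IC{\mathrm{IC}}
\def\Res{\mathrm{Res}}

\title{Primes of bad reduction for the cohomology\\ of systems of polynomial equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

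\begin{document}
\maketitle

\begin{abstract}
Let $F_1,\dots,F_s\in\Z[X_1,\dots,X_n]$ have degree at most $d$ and height at most $h$, and let $V$ be their zero-set, with arbitrary singularities. For almost all primes $p$, the \'etale cohomology of $V$ is the same in characteristic zero and in characteristic $p$.

We show that the exceptions divide a nonzero integer of height
$O\big(n(2d-1)^n(h+\ln s+d\ln(n+1))\big)$. At all other primes, reduction preserves the $\ell$-adic cohomology of $V$, with or without compact supports, as well as its absolutely irreducible components, their Chow forms and their intersection cohomology. Neither the exponent $n$ nor the base $2d-1$ can be lowered, even if one only asks to preserve the Euler characteristic.
\end{abstract}

\section{Introduction}

Let $F_1,\dots,F_s$ be in $\Z[X_1,\dots,X_n]$, and let $V\subset\A^n_\Z$ be the scheme they define. It may be singular, it may have components of several dimensions, and its behaviour at infinity is arbitrary. For almost all primes $p$, the algebraic sets $V_{\Qbar}$ and $V_{\Fbar}$ look alike. This paper asks how many exceptions there can be.

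The answer depends on what is to be preserved. Elliott and Schost~\cite{ES} require that the Chow forms of the equidimensional components reduce well. This preserves dimensions and degrees. However, at a prime which is good in their sense, a smooth curve may acquire a node or split, and disjoint components may meet. Such events are recorded by \'etale cohomology, which also governs the number of solutions over finite fields. We therefore use a stronger definition.

Fix a place of $\Qbar$ above $p$. We say that $p$ is {\em good} if the following properties hold for all primes $\ell\ne p$.
\begin{enumerate}[label=$\mathsf{G}_\arabic*$:]
\item There are isomorphisms
\[H^*(V_{\Qbar},\Z_\ell)\simeq H^*(V_{\Fbar},\Z_\ell),\qquad H^*_c(V_{\Qbar},\Z_\ell)\simeq H^*_c(V_{\Fbar},\Z_\ell),\]
the first one of graded rings, and both are equivariant for the decomposition group. In particular, the left-hand sides are unramified at $p$.
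\item Reduction modulo $p$ is a bijection from the irreducible components of $V_{\Qbar}$ to those of $V_{\Fbar}$. A Chow form of a component, scaled to be primitive at our place, reduces to a Chow form of its image.
\item Corresponding components have isomorphic intersection cohomology groups, with or without compact supports, over $\F_\ell$ and over $\Q_\ell$.
\end{enumerate}
Thus, at a good prime, $V_{\Fbar}$ has the Betti numbers of the topological space $V(\C)$. By $\mathsf G_2$ and Gauss' lemma, such a prime is also good in the sense of~\cite{ES}.

As usual, the {\em height} of a nonzero integer $c$ is $h(c)=\ln|c|$, and that of a polynomial over $\Z$ is the largest height of a nonzero coefficient.

\begin{theorem}\label{theo:main}
Suppose that $F_1,\dots,F_s\in\Z[X_1,\dots,X_n]$ have degree at most $d$, with $d\ge2$, and height at most $h$. There is a nonzero integer $\Delta$ with
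\[h(\Delta)\le 10\,(n+1)\,(2d-1)^n\,\big(h+\ln s+4d\ln(n+1)\big)\]
such that every prime not dividing $\Delta$ is good.
\end{theorem}

To measure how sharp this is, let $\Sigma(F)$ be the sum of $\ln p$ over the primes for which the Euler characteristics of $V_{\Fbar}$ and $V(\C)$ differ. Set
\[\beta(n,d)=\limsup_{h\to\infty}\ \frac1h\max_F\Sigma(F),\]
where $F$ runs through the systems of at most $n+1$ polynomials in $n$ variables, of degree at most $d$ and height at most $h$.

\begin{theorem}\label{theo:lower}
For all $n\ge1$ and $d\ge2$, we have $d^n\le\beta(n,d)\le10(n+1)(2d-1)^n$. Moreover, for every $d\ge 2$,
\[\lim_{n\to\infty}\beta(n,d)^{1/n}=2d-1.\]
\end{theorem}

Previous explicit results concern components rather than cohomology. When $V(\C)$ is finite, D'Andrea, Ostafe, Shparlinski and Sombra~\cite{DOSS} preserve the number of points outside an integer whose height grows like $d^{3n+1}h$. Elliott and Schost treat arbitrary systems, with the bound $O(n^{14}shd^{3n+4})$. Theorem~\ref{theo:main} improves on both. For the absolute irreducibility of plane curves, Ruppert~\cite{Ru} obtains $O(d^2(h+\ln d))$. Bounds for the largest bad prime of a scheme over $\Z$ also appear in the work of Becker and Breuillard~\cite{BB}.

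For cohomology, the finiteness of the set of bad primes comes from Deligne's constructibility and generic base change theorems~\cite{De}, made uniform in $\ell$ by Katz and Laumon~\cite{KL}. These results do not give a bound. Bonolis, Kowalski and Woo~\cite{BKW} control exceptional primes of this kind in algebraic families, with an unspecified dependence on the family. For a smooth projective complete intersection, one can use the discriminant. For arbitrary $V$, we know of no earlier bound that is singly exponential in $n$.

Our proof does not resolve or stratify the singularities of $V$. It builds $V$ from generic fibres of polynomial maps, and counts the critical points of a generic linear form on each of them. Over $\C$, this count is an Euler characteristic, by a formula of Lefschetz type~\cite{DP,STV}. We show that in characteristic $p$ it is still a lower bound for that Euler characteristic. On the other hand, a theorem of Gabber shows that the Euler characteristic in question can only decrease modulo $p$. So if no critical point is lost, there are no vanishing cycles. Finally, the loss of a critical point is detected by one coefficient of a resultant.

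Several ingredients are borrowed. Counts of critical points are classical tests for equisingularity over $\C$; see~\cite{Ti} for the affine case. The Deligne--Laumon theorem~\cite{La1} is a numerical test of the same kind for families of curves. The induction by generic hyperplanes is Deligne's~\cite{De}, and Wan and Zhang~\cite{WZ} have used Gabber's theorem in mixed characteristic to bound Betti numbers. The perturbation of the resultant follows Canny~\cite{Ca}, and its size is estimated by a lemma of Sombra~\cite{So}.

\begin{remark}
Suppose that two systems have the same number of solutions in $\F_p$ for a set of primes of density one. Serre~\cite[Theorem~1.3]{Se} shows that they then have the same number of solutions in all $\F_{p^e}$, for $p$ large enough. By Chebotarev's theorem, the trace formula and $\mathsf G_1$, this holds for every $p$ that divides neither of the two integers $\Delta$. We also obtain an effective form of generic base change (Corollary~\ref{coro:maps}). We make no claim about fundamental groups or $p$-adic cohomology.
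\end{remark}

\section{On sheaves over a discrete valuation ring}

\subsection{Vanishing cycles}

From now on $p$ is odd. A {\em base ring} is a discrete valuation ring $R$ of characteristic zero and residue characteristic $p$, and an {\em extension} of base rings is an injective local homomorphism. For indeterminates $\bm a$, we write $R\langle\bm a\rangle$ for the localization of $R[\bm a]$ at the prime ideal generated by the maximal ideal of $R$. This is again a base ring. Elements of a base ring $R'$ whose residues are algebraically independent over $\F_p$ define an extension $\Z_{(p)}\langle\bm a\rangle\to R'$.

Let $\cY$ be a separated scheme of finite type over $R$. Its {\em geometric} generic and special fibres are written $\cY_\eta$ and $\cY_\sigma$. The coefficient field $\Lambda$ is $\F_\ell$ or $\Q_\ell$, with $\ell\neq p$, and all complexes are bounded and constructible. A complex $K$ on $\cY$ has nearby and vanishing cycles, which fit in a triangle
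\[K_\sigma\to\Psi(K_\eta)\to\Phi(K)\to\]
on $\cY_\sigma$. For $R$ strictly henselian, the stalk of $\Psi(K_\eta)$ at a geometric point $x$ is the cohomology of the geometric generic fibre of the strict localization $\cY_{(x)}$.

\begin{definition}
The complex $K$ is {\em acyclic} if $\Phi(K)=0$. For $W\subset\cY$ locally closed, $\Lambda_W$ is the constant sheaf on $W$, extended by zero. We say that $W$ is {\em acyclic in $\cY$} if $\Lambda_W$ is acyclic for $\Lambda=\F_\ell$ and all $\ell\ne p$.
\end{definition}

If $W$ is acyclic, then $\Lambda_W$ is acyclic for $\Lambda=\Q_\ell$ too. If two terms of a triangle are acyclic, so is the third. We use four known results; for perverse sheaves over a field, see~\cite{BBD}.

\begin{fact}[{\cite[XIII]{SGA7}, \cite[\S3]{De}; see also \cite[Theorem~1.7]{HS}}]\label{fact:basic}
The functors $\Psi$ and $\Phi$ preserve constructibility. They commute with extensions of base rings, smooth inverse images and proper direct images. A smooth $R$-scheme is acyclic in itself.
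\end{fact}

Acyclicity is thus insensitive to extensions. When convenient, we may assume that $R$ is complete with algebraically closed residue field. For $\cY$ proper, we have a triangle
\begin{equation}\label{eq:triangle}
R\Gamma(\cY_\sigma,K)\to R\Gamma(\cY_\eta,K)\to R\Gamma(\cY_\sigma,\Phi(K))\to.
\end{equation}

\begin{fact}[Gabber, see {\cite[\S4]{Il94} and \cite[\S2]{Il03}}]\label{fact:gabber}
The functor $\Psi$ is t-exact for the perverse t-structures of the fibres, and commutes with Verdier duality. Give $\cY$ the perverse t-structure normalized so that $\Lambda[m+1]$ is perverse on $\P^m_R$. Then $\Phi[-1]$ is t-exact, and so is $j_!$ for any affine open immersion $j$.
\end{fact}

In particular, the perverse cohomology sheaves of an acyclic complex are acyclic, and so are their subquotients.

\begin{fact}[{\cite{LZ}, \cite[Theorem~1.6 and Proposition~3.4]{HS}}]\label{fact:dual}
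Let $D$ be Verdier duality relative to $R$. If $K$ is acyclic, then so is $DK$. Moreover $DDK=K$, and $D$ commutes with the restriction of $K$ to the fibres.
\end{fact}

\begin{fact}[{\cite[\S3]{De}}]\label{fact:prop}
Let $R$ be complete with algebraically closed residue field, and let $R'$ be a strict henselization of $R\langle\bm a\rangle$. Then $\L=R'\otimes_R\overline{\mathrm{Frac}(R)}$ is a field, and its absolute Galois group $\cG$ is a pro-$p$ group.
\end{fact}

Indeed, $\L$ is henselian, with divisible value group and separably closed residue field.

\subsection{Basics on acyclic complexes}

In $\P^m$, with coordinates $(Y_0:\dots:Y_m)$, the {\em generic hyperplane} $\Pi$ is given by
\[Y_m=a_0Y_0+\dots+a_{m-1}Y_{m-1},\]
where the $a_i$ are new indeterminates. The next lemma is Deligne's argument from~\cite{De}.

\begin{lemma}\label{lemma:finite}
Let $K$ be a complex on $\P^m_R$. If its restriction to $\Pi$ is acyclic over $R\langle\bm a\rangle$, then $\Phi(K)$ has finite support.
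\end{lemma}
\begin{proof}
Take $R$ as in Fact~\ref{fact:prop}, and let $\cH\simeq\P^{m-1}_R\times\A^m_R$ be the family of all hyperplanes of the above form. The map $\cH\to\P^m_R$ is smooth, so we can compute $\Phi(K)$ on $\cH$.

Let $x$ be a geometric point of $\Pi_\sigma$. The schemes $\cH$ and $\Pi$ have the same strict localization at $x$. Its geometric generic fibre over $R$ is its fibre over $\L$, and its geometric generic fibre over $R\langle\bm a\rangle$ is its fibre over $\overline\L$. By assumption, the latter has cohomology $K_x$, with trivial action of $\cG$. Since $\ell\ne p$, the former has cohomology $R\Gamma(\cG,K_x)=K_x$.

So $\Phi(K)$ vanishes at every point of $\P^m_\sigma$ in the image of $\Pi_\sigma$. This image contains the generic point of every curve, since $\Pi_\sigma$ meets the curve and passes through none of its closed points. The constructible set on which $\Phi(K)$ is nonzero is therefore finite.
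\end{proof}

Extension by zero controls cohomology with compact supports. The following lemma gives access to ordinary cohomology.

\begin{lemma}\label{lemma:star}
Let $j:U\to\cY$ be the complement of an effective Cartier divisor, and let $K$ be a complex on $U$ such that $j_!K$ is acyclic. Then $Rj_*K$ is acyclic, and $(Rj_*K)_\sigma\to Rj_*(K_\sigma)$ is an isomorphism.
\end{lemma}
\begin{proof}
The question is local, so we assume that the divisor has an equation $f$. By Fact~\ref{fact:gabber}, we may also assume that $K$ is perverse.

On either fibre, $Rj_*P$ and $j_!P$ have the same class in the Grothendieck group, for any complex $P$; this is an observation of Laumon~\cite{La2}. To see it, recall that the inertia group at $0\in\A^1$ is an extension of $\Z_\ell$ by a group $I'$ of order prime to $\ell$. Hence the restriction of $Rj_*P$ to $f=0$ is, up to a shift, the cone of an endomorphism of the $I'$-invariants of the nearby cycles along $f$. Such a cone has class zero.

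Set $K'=DK$. This is a shift of a perverse sheaf, and it is acyclic on $U$. Using Facts~\ref{fact:gabber} and~\ref{fact:dual}, we get
\begin{align*}
D[\Phi(j_!K')]&=D[\Psi(j_!K'_\eta)]-D[j_!K'_\sigma]=[\Psi(Rj_*K_\eta)]-[Rj_*K_\sigma]\\
&=[\Psi(j_!K_\eta)]-[j_!K_\sigma]=[\Phi(j_!K)]=0.
\end{align*}
Now $\Phi(j_!K')$ is a shift of a perverse sheaf, and a perverse sheaf of class zero vanishes. Thus $j_!K'$ is acyclic. Its dual $Rj_*K$ is then acyclic, with special fibre $D(j_!K'_\sigma)=Rj_*(K_\sigma)$.
\end{proof}

\begin{corollary}\label{coro:cohom}
Let $R$ be strictly henselian, and let $K$ be a complex on $\A^n_R$ whose extension by zero to $\P^n_R$ is acyclic. The following natural maps are isomorphisms:
\[R\Gamma_c(\A^n_\sigma,K)\to R\Gamma_c(\A^n_\eta,K),\qquad
R\Gamma(\A^n_\sigma,K)\leftarrow R\Gamma(\A^n_R,K)\to R\Gamma(\A^n_\eta,K).\]
\end{corollary}
\begin{proof}
Apply~\eqref{eq:triangle} and proper base change to $j_!K$ and to $Rj_*K$.
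\end{proof}

\subsection{Components and their reduction modulo $p$}

Let $Z$ be an irreducible subvariety of $\P^n_\eta$. After a finite extension of $R$, we can take its closure in $\P^n_R$. The special fibre of this closure is a cycle with the dimension and degree of $Z$, which we call the {\em reduction} of $Z$. A primitive Chow form of $Z$ reduces to a Chow form of this cycle~\cite{Sh}. We write $\IC_Z$ for the intersection complex of $Z$, normalized to be perverse.

\begin{proposition}\label{prop:comp}
Let $\cV$ be closed and acyclic in $\P^n_R$, and suppose that all irreducible components of $\cV_\eta$ have degree less than $p$. Then the reduction of each component $Z$ is an irreducible component $z$ of $\cV_\sigma$, with multiplicity one. The map $Z\mapsto z$ is a bijection between the components of the two fibres, and $\Psi(\IC_Z)=\IC_z$.
\end{proposition}
\begin{proof}
Take $R$ as in Fact~\ref{fact:prop}, and large enough for all components to be defined over it. Fix $r$. Let $I$ be the direct sum of the $\IC_Z$ over the components of dimension $r$, and let $\delta$ be the sum of their degrees. Write the sum of their reductions as $\sum_ym_y\,y$, with $y$ irreducible and $m_y\ge1$. Thus $\sum_ym_y\deg y=\delta$.

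The natural map $\Lambda_{\cV_\eta}[r]\to I$ is an isomorphism at the generic point of each of these components. As $I$ is a sum of distinct simple objects, the map is onto on $\pH^0$. Apply $\Psi$, and put $P=\Psi(I)$. Since $\cV$ is acyclic, we obtain a map
\[\gamma:\Lambda_{\cV_\sigma}[r]\to P\]
which is onto on $\pH^0$. The sheaf $P$ is perverse, self-dual, and supported on $\bigcup y$.

A perverse quotient of $P$ whose support has dimension less than $r$ lives in ordinary degrees greater than $-r$. It receives no nonzero map from $\Lambda_{\cV_\sigma}[r]$, so it vanishes. By duality, $P$ has no nonzero subobject with such support either. Hence $P$ is the intermediate extension of local systems on dense open subsets of the $y$'s. Let $\rho_y$ be their ranks.

If $y$ is a component of $\cV_\sigma$, then $\pH^0(\Lambda_{\cV_\sigma}[r])=\Lambda[r]$ near its generic point $\zeta$. The local system on $y$ is then constant, with $\rho_y\le1$. Suppose that $y$ is not a component. The local cohomology $H^0_\zeta(\Lambda_{\cV_\sigma})$ then vanishes, and all proper generizations of $\zeta$ have dimension greater than $r$. So $\Lambda_{\cV_\sigma}[r]$ lies in perverse degrees $\ge1$ after localization at $\zeta$, and $\rho_y=0$.

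Choose a linear projection $\pi$ to $\P^r_R$ which is finite on the closures of our components. We compute the generic rank of $\pi_*P=\Psi(\pi_*I)$ in two ways. From the left-hand side, it is at most $\sum\rho_y\deg y$. From the right-hand side, it is the number of orbits of the group $\cG$ of Fact~\ref{fact:prop} on the geometric generic fibres of the maps $Z\to\P^r_\eta$. Each of these fibres has $\deg Z<p$ elements, so $\cG$ acts trivially and the rank is $\delta$. Therefore
\[\sum m_y\deg y=\delta\le\sum\rho_y\deg y,\]
which forces $m_y=\rho_y=1$ for all $y$.

It follows that every $y$ is a component of $\cV_\sigma$, that the reductions of distinct $Z$'s share no component, and that $\Psi(\IC_Z)$ is the sum of the $\IC_y$ over the $y$'s in the reduction of $Z$. The number of these $y$'s is
\[\dim H^{-r}(\P^n_\sigma,\Psi(\IC_Z))=\dim H^{-r}(\P^n_\eta,\IC_Z)=1.\]
Finally, $\Lambda_{\cV_\sigma}=\Psi(\Lambda_{\cV_\eta})$ is supported on the union of the reductions of all components, so $Z\mapsto z$ is onto.
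\end{proof}

\section{The critical points}

\subsection{Defining the critical points}

Let $k$ be a field and let $g=(g_1,\dots,g_c)$ be in $k[Y_1,\dots,Y_m]$. For indeterminates $\bm t=(t_1,\dots,t_c)$, the {\em generic fibre} of $g$ is the subscheme
\[M(g)=V(g_1-t_1,\dots,g_c-t_c)\]
of $\A^m$. We consider it over $\overline{k(\bm t)}$. It is empty or of pure dimension $m-c$, and it is smooth if $k$ has characteristic zero. For $c\le m$, we introduce Lagrange multipliers $L_1,\dots,L_c$ and the map
\[\Theta_g:\A^{m+c}\to\A^{c+m},\qquad (Y,L)\mapsto\Big(g(Y),\ \sum_jL_j\nabla g_j(Y)\Big).\]

\begin{definition}
We let $\nu(g)$ be the number of points in the geometric generic fibre of $\Theta_g$ at which $\Theta_g$ is \'etale.
\end{definition}

Write $(\bm t,\bm\xi)$ for the generic point of the target. The Jacobian matrix of $\Theta_g$ is invertible exactly when the $\nabla g_j$ are independent and the Hessian of $\sum L_jg_j$ is nondegenerate on their common kernel. So $\nu(g)$ is the number of nondegenerate critical points of the linear form $\bm\xi\cdot Y$ on the smooth locus of $M(g)$. If $\deg g_j\le d$ for all $j$, the bihomogeneous B\'ezout inequality gives
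\begin{equation}\label{eq:bezout}
\nu(g)\le b_{m,c}=\binom mc d^c(d-1)^{m-c}\le(2d-1)^m.
\end{equation}

\subsection{Euler characteristics}

We write $\chi$ for the Euler characteristic with compact supports. It is the same for all our coefficient fields, and over $\C$ it equals the usual Euler characteristic. With $\Pi$ the generic hyperplane, set
\[\varepsilon(g)=(-1)^{m-c}\big(\chi(M(g))-\chi(M(g)\cap\Pi)\big).\]

\begin{lemma}\label{lemma:euler}
If $k$ has characteristic zero, then $\varepsilon(g)=\nu(g)$. If $k$ has odd characteristic, then $\varepsilon(g)\ge\nu(g)$.
\end{lemma}
\begin{proof}
Put $M=M(g)$ and $r=m-c$. If $M$ is empty or $r=0$, then $\varepsilon(g)$ is the number of points of $M$ and the claims are clear.

In characteristic zero, we may work over $\C$. For a smooth closed subvariety $M\subset\C^m$ of pure dimension $r$, the difference $\chi(M)-\chi(M\cap\Pi)$ is $(-1)^r$ times the number of Morse points of a general linear form on $M$~\cite[proof of the main theorem]{STV}. This is the first claim.

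In odd characteristic, we use $\Qbar_\ell$-coefficients. After rescaling its equation and extending the ground field, we write $\Pi$ as $\bm\xi\cdot Y=\tau$, with $\bm\xi,\tau$ algebraically independent. We work over $\overline{k(\bm t,\bm\xi)}$, so that $\tau$ is the generic point of $\A^1$. Let $\pi:\A^m\to\A^1$ be given by $\bm\xi\cdot Y$. As $M$ is a complete intersection, $P=(\Qbar_\ell)_M[r]$ is perverse. Put $K=R\pi_!P$. Then
\[\varepsilon(g)=\chi(\A^1,K)-\chi(K_\tau).\]

We claim that $\pH^i(K)$ is constant for $i\ne0$. The Fourier transform $\mathcal F$ is a t-exact equivalence, and $\mathcal F(K)$ is the inverse image of $\mathcal F(P)[1-m]$ under $\mu\mapsto\mu\bm\xi$~\cite[\S1]{La3}. The map $\mathbb G_m\times\A^m\to\A^m$, $(\mu,\bm\xi)\mapsto\mu\bm\xi$, is smooth of relative dimension one, so the inverse image of $\mathcal F(P)[1]$ is perverse. Its restriction to the geometric generic fibre of the projection to $\A^m$, shifted by $[-m]$, is again perverse. Thus $\mathcal F(K)$ is perverse on $\mathbb G_m$. For $i\ne0$, $\mathcal F(\pH^i(K))$ is supported at the origin, and the claim follows.

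Constant sheaves contribute nothing to $\chi(\A^1,K)-\chi(K_\tau)$, and have no vanishing cycles. Hence the vanishing cycles $\phi_a(K)$ at a closed point $a\in\A^1$ are those of $Q=\pH^0(K)$, and lie in a single degree. The Grothendieck--Ogg--Shafarevich formula gives
\[\varepsilon(g)=\chi(\A^1,Q)-\chi(Q_\tau)=\sum_{a\in\A^1}\dim\phi_a(K)+\sum_{a\in\P^1}\mathrm{Sw}_a(Q)\ \ge\ \sum_{a\in\A^1}\dim\phi_a(K),\]
where $\mathrm{Sw}_a(Q)\ge0$ is the Swan conductor of the generic local system of $Q$.

Finally, compactify $\pi$ over $\A^1$ and extend $P$ by zero. Then $\phi_a(K)$ is the cohomology of the vanishing cycle complex of $P$ on the fibre over $a$. A nondegenerate critical point is an isolated point of the support of this complex, with a stalk of total dimension one~\cite[XV]{SGA7}. Each such point thus contributes a one-dimensional direct summand to some $\phi_a(K)$. This proves $\varepsilon(g)\ge\nu(g)$.
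\end{proof}

\subsection{Critical points and their reduction modulo $p$}

For a polynomial $f$, let $\|f\|$ be the sum of the absolute values of its coefficients. Recall that $N+1$ finite subsets of $\Z^N$ form an {\em essential} family if, for every $i\le N$, the Minkowski sum of any $i$ of them has dimension at least $i$.

\begin{fact}[{\cite[Lemma~1.3]{So}}]\label{fact:res}
Let $\mathcal A_0,\dots,\mathcal A_N$ be an essential family whose differences generate $\Z^N$. Its sparse resultant $\Res$ is a nonzero polynomial over $\Z$ in the coefficients of polynomials $f_0,\dots,f_N$ with these supports. It vanishes if the $f_i$ have a common zero with nonzero coordinates. For complex $f_i$,
\[\ln|\Res(f_0,\dots,f_N)|\le\sum_i\mu_i\ln\|f_i\|,\]
where $\mu_i$ is the mixed volume of the supports other than $\mathcal A_i$.
\end{fact}

For $d\ge2$ and $1\le c\le m$, we set
\[e_{m,c}=c\binom mc d^{c-1}(d-1)^{m-c}+m\binom{m-1}c d^c(d-1)^{m-1-c}.\]
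The binomial theorem gives
\begin{equation}\label{eq:sums}
\sum_{c=1}^m b_{m,c}\le(2d-1)^m,\qquad\sum_{c=1}^m e_{m,c}\le2m(2d-1)^{m-1}.
\end{equation}

\begin{lemma}\label{lemma:height}
Let $\bm u$ be indeterminates and let $1\le c\le m$. Suppose that $g_1,\dots,g_c\in\Z[\bm u,Y_1,\dots,Y_m]$ have degree at most $d$ in $Y$, and that $\|g_j\|\le B$, where $B\ge(m+1)^d$. There is a nonzero integer $\Delta_g$ with
\[h(\Delta_g)\le b_{m,c}\ln(m+1)+e_{m,c}\ln((md+2)B)\]
such that, if $p>(2d-1)^m$ does not divide $\Delta_g$, then $\nu(g\bmod p)\ge\nu(g)$. The two sides are computed over $\F_p(\bm u)$ and $\Q(\bm u)$.
\end{lemma}
\begin{proof}
If $\nu(g)=0$, take $\Delta_g=1$. Otherwise $\Theta_g$ is dominant, and its generic fibre is the spectrum of a field $E$ of degree $\nu(g)$ over $\Q(\bm u,\bm t,\bm\xi)$. Let $(y,\lambda)\in E^{m+c}$ be the corresponding point; none of its coordinates is zero. Let $v=\bm\xi\cdot y$ be the critical value. We find an equation for $v$, and then show that $v$ controls the whole point.

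\smallskip\noindent{\em An equation for $v$.} Suppose first that $c<m$, and consider
\begin{align*}
f_0&=T-\bm\xi\cdot Y,\\
f_j&=g_j-t_j+\epsilon z_j&&(1\le j\le c),\\
f_{c+i}&=\sum_jL_j\,\partial g_j/\partial Y_i-\xi_i+\epsilon z_{c+i}&&(1\le i\le m).
\end{align*}
Here $T$ and $\epsilon$ are new variables, and the $z$'s are polynomials with new indeterminate coefficients $\bm z$. They have full support in bidegree at most $(d,0)$ for $z_j$, and at most $(d-1,1)$ for $z_{c+i}$, with respect to $(Y,L)$. Together with the support of $f_0$, these form an essential family: the first $c+1\le m$ have dimension $m$, and the others have dimension $m+c$. The mixed volumes are coefficients of $\alpha^m\beta^c$ in products of the forms $\alpha$, $d\alpha$ and $(d-1)\alpha+\beta$. We find
\[\mu_0=b_{m,c},\qquad\mu_j=\binom mcd^{c-1}(d-1)^{m-c},\qquad\mu_{c+i}=\binom{m-1}cd^c(d-1)^{m-1-c}.\]
If $c=m$, we use only $f_0,\dots,f_c$, in the variables $Y$; the formulas for $\mu_0$ and $\mu_j$ remain valid. In both cases, the $\mu$'s other than $\mu_0$ add up to $e_{m,c}$.

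Let $Q\in\Z[\bm u,\bm t,\bm\xi,\bm z,\epsilon,T]$ be the resultant of this system. It is nonzero, since the coefficients of the system are algebraically independent. When all its arguments have modulus one, $\|f_0\|=m+1$, and the other polynomials have norm at most
\[mdB+1+(m+1)^d\le(md+2)B.\]
By Fact~\ref{fact:res} and Cauchy's inequality, every coefficient of $Q$ satisfies the height bound of the lemma.

At $\epsilon=0$, the point $(y,\lambda)$ (or $y$, if $c=m$) is a nondegenerate zero of the equations other than $f_0$. By Hensel's lemma, it lifts to a zero over $E(\bm z)[[\epsilon]]$, with $Y$-part $y_\epsilon$. Hence $Q$ vanishes at $T=\bm\xi\cdot y_\epsilon$, and the coefficient of the lowest power of $\epsilon$ in $Q$ vanishes at $T=v$. Extracting the coefficient of a suitable monomial in $\bm z$, we get a nonzero $Q_1\in\Z[\bm u,\bm t,\bm\xi][T]$ with $Q_1(v)=0$. Let $\Delta_g$ be a nonzero integer coefficient of the leading coefficient of $Q_1$ in $T$. It is a coefficient of $Q$.

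Take $p$ as in the statement, and put $O=\Z_{(p)}\langle\bm u,\bm t,\bm\xi\rangle$. The leading coefficient of $Q_1$ is a unit in $O$, so $v$ is integral over $O$.

\smallskip\noindent{\em Integrality of the point.} The derivations $\partial/\partial t_j$ and $\partial/\partial\xi_i$ preserve $O$ and extend uniquely to $E$. Differentiating over $\Q(\bm u)$, we have $\bm\xi\cdot dy=\sum\lambda_j\nabla g_j(y)\cdot dy=\lambda\cdot d\bm t$. Thus $dv=y\cdot d\bm\xi+\lambda\cdot d\bm t$, that is,
\begin{equation}\label{eq:envelope}
y_i=\partial v/\partial\xi_i,\qquad\lambda_j=\partial v/\partial t_j.
\end{equation}
Let $O'$ be a strict henselization of $O$. By~\eqref{eq:bezout}, $E$ has degree less than $p$. So any embedding of $E$ in an algebraic closure of $\mathrm{Frac}(O')$ lands in a tame extension, whose valuation ring has the form $O'[p^{1/e}]$. Our derivations preserve $O'$, which is ind-\'etale over $O$, and they kill $p^{1/e}$. They therefore preserve $O'[p^{1/e}]$. This ring contains $v$, so by~\eqref{eq:envelope} it contains all $y_i$ and $\lambda_j$. As this holds for every embedding, these elements are integral over $O$.

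\smallskip\noindent{\em Conclusion.} Let $C=\Z[\bm u,Y,L]\otimes_{\Z[\bm u,\bm t,\bm\xi]}O$, where the tensor product is taken through $\Theta_g$. This is a localization of $\Z[\bm u,Y,L]$, equal to $O[y,\lambda]\subset E$. We have shown that it is finite over $O$, so it is free of rank $\nu(g)$. The quotient $C/pC$ is the ring of the generic fibre of $\Theta_{g\bmod p}$. It is a nonzero localization of the domain $\F_p[\bm u,Y,L]$, and is finite over $O/pO$. So it is a field of degree $\nu(g)<p$, and it is separable. This gives $\nu(g\bmod p)=\nu(g)$.
\end{proof}

\section{Basic operations on generic fibres}

We now give two ways to deduce the acyclicity of one set from that of another.

\subsection{Hyperplane section}

For $g_1,\dots,g_c$ in $R[Y_1,\dots,Y_m]$, we view $M(g)$ as a subscheme of $\A^m\subset\P^m$ over the base ring $R\langle\bm t\rangle$. Its two fibres are the generic fibres of $g$ and of the reduction $\bar g$ of $g$. Let $g'$ be obtained from $g$ by the substitution $Y_m=a_0+a_1Y_1+\dots+a_{m-1}Y_{m-1}$. It has coefficients in $R\langle\bm a\rangle$, and $M(g')$ is identified with $M(g)\cap\Pi$.

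\begin{proposition}\label{prop:step}
Let $1\le c\le m$. If $M(g')$ is acyclic in $\P^{m-1}$ and $\nu(\bar g)\ge\nu(g)$, then $M(g)$ is acyclic in $\P^m$.
\end{proposition}
\begin{proof}
Put $M=M(g)$ and $r=m-c$, and let $\Lambda=\F_\ell$. We first check that $\Lambda_M[r+1]$ is perverse on $\P^m$. It lies in perverse degrees $\le0$, because both fibres of $M$ have dimension at most $r$. By Fact~\ref{fact:gabber} and the triangle $j_!j^*\to\mathrm{id}\to i_*i^*$, restriction to the zero-set of one function lowers perverse degrees by at most one. Starting from $\Lambda[m+1]$ on $\A^m$ and using the $c$ equations of $M$, we see that $\Lambda_M[r+1]$ lies in degrees $\ge0$ on $\A^m$. Extension by zero to $\P^m$ is t-exact.

It follows that $\Phi(\Lambda_M)[r]$ is perverse. Its support is finite, by Lemma~\ref{lemma:finite}. So $\Phi(\Lambda_M)$ is concentrated in degree $r$; let $\phi\ge0$ be the sum of the dimensions of its stalks. The triangle~\eqref{eq:triangle}, applied to $M$ and to $M\cap\Pi$, gives
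\[\chi(M_\eta)-\chi(M_\sigma)=(-1)^r\phi,\qquad\chi((M\cap\Pi)_\eta)-\chi((M\cap\Pi)_\sigma)=0.\]
Subtracting and using Lemma~\ref{lemma:euler}, we get
\[0\le\phi=\varepsilon(g)-\varepsilon(\bar g)\le\nu(g)-\nu(\bar g)\le0.\qedhere\]
\end{proof}

\subsection{Projection}

\begin{lemma}\label{lemma:proj}
Let $G\in R[X_0,\dots,X_n]$ be homogeneous of degree $d$, with $p\nmid d$, and let $W$ be locally closed in $\P^n_R-V(G)$. Let $\widetilde W$ be the set of points of $V(G-1)\subset\A^{n+1}_R$ that lie above $W$. If $\widetilde W$ is acyclic in $\P^{n+1}$, then $W$ is acyclic in $\P^n$.
\end{lemma}
\begin{proof}
Assume that $R$ is strictly henselian, and let $X_\infty$ be the extra coordinate of $\P^{n+1}$. The projection $\rho:V(G-X_\infty^d)\to\P^n$ is finite, and $\rho^{-1}(W)=\widetilde W$ is a $\mu_d$-torsor over $W$. By Fact~\ref{fact:basic}, $\rho_*\Lambda_{\widetilde W}$ is acyclic. If $\zeta$ generates $\mu_d$, the endomorphism $\zeta-1$ of this sheaf has kernel and cokernel isomorphic to $\Lambda_W$. Its cone is acyclic, so $\Phi(\Lambda_W)\simeq\Phi(\Lambda_W)[2]$. A bounded complex with this property is zero.
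\end{proof}

\section{The construction}

\subsection{Geometric view}

We start with the projective case. Let $F_1,\dots,F_s\in\Z[X_0,\dots,X_n]$ be homogeneous of degree $d\ge2$ and of height at most $h$, and let $\cV$ be their zero-set in $\P^n_\Z$. Put $N=n+1\ge 2$. With indeterminates $\bm u=(u_{j,i})$, define
\[G_j=\sum_{i=1}^su_{j,i}F_i\quad(1\le j\le N),\qquad\cV_c=V(G_1,\dots,G_c)\quad(0\le c\le N).\]
We work over $\Z_{(p)}\langle\bm u\rangle$. On either fibre, $G_c$ vanishes on no irreducible component of $\cV_{c-1}-\cV$, since its coefficients are new indeterminates. So $\cV_c-\cV$ has dimension at most $n-c$, and as sets
\[\P^n=\cV_0\supset\cV_1\supset\dots\supset\cV_N=\cV.\]
Put $W_c=\cV_{c-1}-\cV_c$. With $G=G_c$ in Lemma~\ref{lemma:proj}, we have
\[\widetilde W_c=V(G_1,\dots,G_{c-1},G_c-1)\subset\A^N.\]

We also need the generic linear sections of $(G_1,\dots,G_c)$. For $c-1\le m\le N$, let $A_{m+1},\dots,A_N$ be affine forms in $Y_1,\dots,Y_m$, with indeterminate coefficients $\bm w$. Set
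\[g^{m,c}=\big(G_j(Y_1,\dots,Y_m,A_{m+1},\dots,A_N)\big)_{1\le j\le c}.\]
These polynomials have coefficients in $\Z[\bm u,\bm w]$, and $g^{N,c}$ is $(G_1,\dots,G_c)$ up to the names of the variables.

\subsection{Reduction modulo $p$}

\begin{proposition}\label{prop:proj}
Let $\Delta_\cV$ be the product of the primes up to $(2d-1)^N$ and of the integers $\Delta_{g^{m,c}}$ of Lemma~\ref{lemma:height}, for $1\le c\le m\le N$. If $p$ does not divide $\Delta_\cV$, then $\cV$ is acyclic in $\P^n$ over $\Z_{(p)}$.
\end{proposition}
\begin{proof}
Fix $c$. We show by induction on $m$ that $M(g^{m,c})$ is acyclic in $\P^m$. For $m=c-1$ it is empty, because $c$ polynomials in $c-1$ variables are algebraically dependent.

Let $m\ge c$. The system $(g^{m,c})'$ is obtained from $(G_1,\dots,G_c)$ by replacing the last $N-m+1$ variables with affine forms in $Y_1,\dots,Y_{m-1}$. The coefficients of these forms are the $a_k$ and the $w_{i,k}+w_{i,m}a_k$, for $k<m<i$. Together with $\bm u$, they are algebraically independent modulo $p$. So $(g^{m,c})'$ comes from $g^{m-1,c}$ by an extension of base rings, and its generic fibre is acyclic. Lemma~\ref{lemma:height} and Proposition~\ref{prop:step} complete the induction.

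For $m=N$, we find that $V(G_1-t_1,\dots,G_c-t_c)$ is acyclic in $\P^N$. This set is also defined by
\[G_j-\frac{t_j}{t_c}G_c=0\quad(j<c),\qquad\frac1{t_c}G_c=1.\]
The left-hand sides are linear combinations of $F_1,\dots,F_s$ whose coefficients are algebraically independent modulo $p$. The set therefore comes from $\widetilde W_c$ by an extension of base rings, and $\widetilde W_c$ is acyclic.

Since $p>d$, Lemma~\ref{lemma:proj} shows that $W_c$ is acyclic in $\P^n$. The scheme $\cV_0$ is smooth, and we have exact sequences
\[0\to\Lambda_{W_c}\to\Lambda_{\cV_{c-1}}\to\Lambda_{\cV_c}\to0.\]
So all $\cV_c$ are acyclic, and in particular $\cV$ is.
\end{proof}

\subsection{Quantitative aspects and proof of the main theorem}

Put $q=2d-1$ and $h'=h+\ln s+4d\ln N$.

\begin{lemma}\label{lemma:total}
We can take $h(\Delta_\cV)\le(3n+6)\,q^n\,h'$.
\end{lemma}
\begin{proof}
Each $F_i$ has at most $N^d$ terms, so $\|G_j\|\le se^hN^d$. Substituting the forms $A_i$, each of norm $m+1\le N$, multiplies the norm by at most $N^d$. We can thus use $B=se^hN^{2d}$ in Lemma~\ref{lemma:height}; note that $B\ge(N+1)^d$. As $Nd+2\le N^{2d}$, we have $\ln((md+2)B)\le h'$. Also $q\ln(N+1)\le h'$ and $q\ge3$. By~\eqref{eq:sums}, the heights of the $\Delta_{g^{m,c}}$ add up to at most
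\[\sum_{m=1}^N\big(q^m\ln(m+1)+2mq^{m-1}h'\big)\le\frac32(1+2N)\,q^nh'.\]
The product of the primes up to $q^N$ has height at most $q^N\ln4\le q^nh'$. The total is at most $(3N+5/2)q^nh'$.
\end{proof}

We turn to Theorem~\ref{theo:main}, so that the $F_i$ are now in $\Z[X_1,\dots,X_n]$. Homogenize them in degree $d$, and let $\cV$ be the resulting zero-set in $\P^n_\Z$. Let $\cV^\infty$ be obtained by adding the equation $X_0^d$, and set $\Delta=\Delta_\cV\Delta_{\cV^\infty}$. The extra equation increases $h'$ by at most $\ln2\le h'/8$. Therefore
\[h(\Delta)\le\frac{17}8(3n+6)q^nh'\le10(n+1)q^nh'.\]
Let $p$ be a prime that does not divide $\Delta$. By Proposition~\ref{prop:proj}, $\cV$ and $\cV^\infty$ are acyclic. It follows that
\begin{equation}\label{eq:acyclic}
V=\cV-\cV^\infty\quad\text{is acyclic in }\P^n\text{ over }\Z_{(p)}.
\end{equation}

\smallskip\noindent{\em Property $\mathsf G_1$.} Apply Corollary~\ref{coro:cohom} to $\Lambda_V$, with $\Lambda=\F_\ell$, over the strict henselization of $\Z_{(p)}$. The same natural maps are then isomorphisms with coefficients in $\Z/\ell^e$, by induction on $e$, and hence in $\Z_\ell$. By functoriality they are equivariant, and the restriction maps respect cup products.

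\smallskip\noindent{\em Property $\mathsf G_2$.} By B\'ezout's inequality, the components of $\cV_\eta$ and $\cV^\infty_\eta$ have degree at most $d^n<p$. So Proposition~\ref{prop:comp} applies to $\cV$ and to $\cV^\infty$. It remains to check that a component $Z$ of $\cV_\eta$ lies at infinity if its reduction $z$ does; the converse is clear.

If $z$ lies at infinity, it is a component of $\cV^\infty_\sigma$. It is thus the reduction of a component $Z'$ of $\cV^\infty_\eta$. Let $Z''$ be a component of $\cV_\eta$ that contains $Z'$. Its reduction contains $z$, so $Z''=Z$. Since $\dim Z'=\dim z=\dim Z$, we get $Z=Z'$, as required.

\smallskip\noindent{\em Property $\mathsf G_3$.} Let $Z$ be an $r$-dimensional component of $V_\eta$, with reduction $z$, and extend the base ring $R$ so that $Z$ is defined over it. As in the proof of Proposition~\ref{prop:comp}, $\IC_Z[1]$ is a quotient of the restriction to the generic fibre of the perverse sheaf $\pH^{r+1}(\Lambda_V)$ on $\A^n_R$. Extend it to a perverse quotient $K$ of $\pH^{r+1}(\Lambda_V)$, by taking the image in the perverse direct image of $\IC_Z[1]$. By~\eqref{eq:acyclic} and Fact~\ref{fact:gabber}, the extension by zero of $K$ to $\P^n_R$ is acyclic. In particular, $K_\sigma=\Psi(\IC_Z)[1]=\IC_z[1]$. Corollary~\ref{coro:cohom} applied to $K$ gives $\mathsf G_3$, and Theorem~\ref{theo:main} is proved.\qed

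\medskip

Acyclicity is a local property, so the result extends to morphisms. Replacing a polynomial map by its graph, it is enough to consider coordinate projections.

\begin{corollary}\label{coro:maps}
With the notation of Theorem~\ref{theo:main}, let $\varphi:V\to\A^b_\Z$ be the projection to the last $b$ coordinates. There is a nonzero integer $\Delta'$ with
\[h(\Delta')\in O\big(n^2(4d-1)^n(h+\ln s+d\ln(n+1))\big)\]
such that, for $p\nmid\Delta'$ and $\ell\ne p$, the complexes $R\varphi_!\Lambda$ and $R\varphi_*\Lambda$ are acyclic over $\Z_{(p)}$, and their formation commutes with reduction modulo $p$.
\end{corollary}
\begin{proof}
Homogenizing in the first $n-b$ variables, we write $V$ as a difference of two closed subsets of $\P^{n-b}\times\A^b$. On each of the $n-b+1$ standard charts, these are defined by at most $s+1$ polynomials of degree at most $2d$ and height at most $h$. Let $\Delta'$ be the product of the corresponding integers $\Delta$. For $p\nmid\Delta'$,~\eqref{eq:acyclic} shows that $V$ is acyclic in $\P^{n-b}\times\A^b$. Apply Lemma~\ref{lemma:star} to the complement of the hyperplane at infinity, and take proper direct images to $\A^b$.
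\end{proof}

\section{Examples}

We now prove Theorem~\ref{theo:lower}. Its upper bound follows from Theorem~\ref{theo:main}. The lower bounds come from pencils with many atypical fibres, all defined over one number field.

Let $S\subset\A^k_\Z$ be defined by at most $k$ polynomials of degree at most $d$, and let $f$ be a linear form over $\Z$. The function $\theta\mapsto\chi(S(\C)\cap\{f=\theta\})$ is the sum of a constant and of a function $\alpha_f$ with finite support. This support is a Galois-stable set of algebraic numbers. Let $a$ be its cardinality, and let $e$ be the degree of the number field it generates.

\begin{lemma}\label{lemma:lower}
For all $n\ge k$, we have $\beta(n,d)\ge a^{\lfloor n/k\rfloor}/e$.
\end{lemma}
\begin{proof}
Put $m=\lfloor n/k\rfloor$. On $S^m\times\A^{n-mk}$, consider $f_m=\kappa_1f(x_1)+\dots+\kappa_mf(x_m)$. Choose the nonzero integers $\kappa_i$ so that the $a^m$ sums $\sum\kappa_i\theta_i$, with $\theta_i$ in the support of $\alpha_f$, are distinct.

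The Euler characteristic of the fibres of a sum of two functions in separate variables is the convolution, with respect to $\chi$, of the two corresponding functions on $\C$. The convolution of a constant with any constructible function is constant. Hence $\alpha_{f_m}$ is the convolution of the $\alpha_{\kappa_if}$, and its support consists exactly of the $a^m$ sums above. Let $P\in\Z[T]$ be a squarefree polynomial with these roots. They have degree at most $e$, so $P$ has $\omega\ge a^m/e$ nonconstant irreducible factors.

The Euler characteristic of the fibres of $f_m$ is a constructible function on $\A^1_{\Z[1/2]}$. So, after inverting finitely many more primes, it differs from its generic value exactly on $V(P)$. For an integer $t$ with $P(t)\ne0$, let $F^{(t)}$ consist of the equations of $S^m$ and of $f_m-t$. With a fixed finite set of exceptions, every prime divisor of $P(t)$ contributes to $\Sigma(F^{(t)})$.

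Let $\rho(p)$ be the number of roots of $P$ modulo $p$. The prime ideal theorem, in Mertens' form, gives
\[\sum_{1\le t\le x}\ \sum_{p\le x,\ p\mid P(t)}\ln p=\sum_{p\le x}\rho(p)\Big(\frac xp+O(1)\Big)\ln p=\omega\,x\ln x+O(x).\]
The integer roots of $P$ contribute $O(x)$. Thus some $t\le x$ satisfies $\Sigma(F^{(t)})\ge\omega\ln x-O(1)$. For large $x$, the system $F^{(t)}$ has height at most $\ln x$, and it has at most $n+1$ equations.
\end{proof}

Take first $k=1$, $S=V((X-1)\cdots(X-d))$ and $f=X$. Then $a=d$ and $e=1$, which gives $\beta(n,d)\ge d^n$.

Next, let $k$ be arbitrary, let $S$ be a general intersection of $c\le k$ hypersurfaces of degree $d$, and let $f$ be a general linear form, all with integer coefficients. Over $\C$, the projective closure of $S$ is smooth, and it is transverse to the hyperplane at infinity and to the axis of the pencil defined by $f$. The critical points of $f$ on $S$ are nondegenerate, and their number is~\cite[Theorem~2.2]{NR}
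\[\binom{k-1}{c-1}d^c(d-1)^{k-c}.\]
Their critical values are distinct: as in~\eqref{eq:envelope}, a critical point is the gradient of its critical value with respect to the coefficients of $f$. By the classical theory of Lefschetz pencils, $\alpha_f=\pm1$ at these values and $\alpha_f=0$ elsewhere.

The numbers above add up to $d(2d-1)^{k-1}$ as $c$ ranges from $1$ to $k$. For a suitable $c$, we thus have $a\ge(2d-1)^k/(2k)$. Since $e$ does not depend on $n$, Lemma~\ref{lemma:lower} gives
\[\liminf_{n\to\infty}\beta(n,d)^{1/n}\ge(2d-1)(2k)^{-1/k}.\]
Letting $k$ tend to infinity finishes the proof of Theorem~\ref{theo:lower}.\qed

\begin{remark}
The $abc$ conjecture implies that the product of the prime divisors of $P(t)$ is at least $t^{\deg P-1-o(1)}$, for $P$ squarefree; see~\cite{Gr}. With $k=n$, this would give $\beta(n,d)\ge(2d-1)^n/(2n)-1$. The coefficient of $h$ in Theorem~\ref{theo:main} would then be optimal up to a factor $O(n^2)$, uniformly in $d$. We do not prove this unconditionally.
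\end{remark}

Table~\ref{tab} compares Theorem~\ref{theo:main} with the earlier bounds, whose values are taken from~\cite[Table~1]{ES}.

\begin{table}[h!]
\centering
\begin{tabular}{c|c|c|c}
$n$&\cite{DOSS} (finite $V(\C)$)&\cite{ES} (Chow forms)&Theorem~\ref{theo:main}\\\hline
2&$2.4\times10^{5}$&$4.4\times10^{8}$&$5.5\times10^{3}$\\
5&$2.5\times10^{8}$&$3.4\times10^{13}$&$3.8\times10^{5}$\\
10&$1.6\times10^{13}$&$1.3\times10^{20}$&$2.0\times10^{8}$\\
20&$3.5\times10^{22}$&$2.3\times10^{31}$&$2.6\times10^{13}$\\
50&$1.2\times10^{50}$&$3.4\times10^{61}$&$1.6\times10^{28}$
\end{tabular}
\caption{Bounds on $h(\Delta)$ for $s=5$, $d=2$ and $h=10$, rounded to two digits.}\label{tab}
\end{table}

\end{document}
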